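# A short proof of Liu's second Chern class inequality for Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jie Liu bounded the second Chern class of a Fano manifold of Picard number one from below in terms of its index and degree. We give a short proof of a slightly stronger statement, using only textbook results. The idea is to replace the tangent bundle by its Atiyah extension. This bundle has the same Chern classes, and on a general minimal rational curve all its summands have degree 0 or 1.

## 1. Introduction

Throughout, $X$ is a complex Fano manifold of dimension $n\ge2$ and Picard number one. We write $\operatorname{Pic}X=\mathbb ZH$ with $H$ ample, and $-K_X=iH$.

**Theorem (J. Liu [L, Theorem 1.1]).** *Let $n\ge 7$.*

1. *If $i=2$, then $c_2(X)\cdot H^{n-2}\ge\frac{11n-16}{6n-6}H^n$.*
2. *If $3\le i\le n$, then $c_2(X)\cdot H^{n-2}\ge\frac{i(i-1)}2H^n$.*

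We prove the following.

**Theorem A.** *Let $e\ge1$ be the least $H$-degree of a free rational curve on $X$.*

*(a) For all $n\ge2$ and all $i$,*
$$c_2(X)\cdot H^{n-2}\ \ge\ \frac i2\Big(i-\frac1e\Big)H^n .$$

*(b) If $i=2$ and $n\ge4$, then*
$$c_2(X)\cdot H^{n-2}\ \ge\ \frac{11n-25}{6n-12}\,H^n .$$

Part (a) implies Liu's statement 2, and is an equality for $\mathbb P^n$. Part (b) implies his statement 1, because
$$\frac{11n-25}{6n-12}-\frac{11n-16}{6n-6}=\frac{2n-7}{6(n-1)(n-2)}>0 .$$

### Previous work

Liu's proof is the only one I know of the full statement. It is a case analysis of the foliation defined by the maximal destabilizing subsheaf of $T_X$. Besides the basic theory of rational curves, it relies on five results:

- the semistability of $T_X$ for $i\ge n-1$ (see [PW]);
- Hwang's theorem that general minimal rational curves are not tangent to the destabilizing foliation [Hw];
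- the Araujo–Druel–Kovács characterization of $\mathbb P^n$ [ADK, Proposition 2.7], which rests on the theory of varieties of minimal rational tangents;
- Peternell's theorem that $T_X$ is generically ample [P];
- Langer's version of the Bogomolov inequality for unstable sheaves [La].

Later inequalities of H. Liu and J. Liu [LL] and of H. Liu [HL] allow singularities and use algebraic integrability of foliations. For smooth $X$, the coefficient of $H^n$ given by [HL, Theorem 4.2] is $(3n-1)/2n$ when $i=2$, and is less than $(i^2+2i-1)/4$ when $i\ge3$. This improves Liu's stated bound for $i=3$, but does not recover it for $i=2$ or $i\ge4$.

### What is new

The contribution is the proof, which uses none of the five results above and no theory of foliations.

Part (a), and hence Liu's theorem for every index $i\ge3$, follows from one cohomology computation on $\mathbb P^1$ and the ordinary Bogomolov inequality, with no case distinctions (§3). This is the only part needed for the applications in [L].

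Part (b) also requires excluding destabilizing subsheaves of rank at most two (§4). One case needs a weak form of [ADK, Proposition 2.7]. We prove that form directly, by a dimension count and Zariski's Main Theorem (§5).

The numerical gains are only by-products. In particular, Liu's argument yields a further positive term in statement 2 when $T_X$ is unstable. He discards this term, and we do not pursue it.

### Sources of ideas

Applying Bogomolov's inequality to Harder–Narasimhan factors goes back to Miyaoka [M]. Testing slopes on minimal rational curves is the method of [Hw] and [L]. The extension we use is due to Atiyah [A]. It was applied to Chern class inequalities by Tian [T], and recently by H. Liu [HL] and, in index one, by Bogomolov and Zhgoon [BZ]. Its non-splitting along a rational curve is a familiar device, used for instance in [HL]. The positivity of its quotients, reproved in §4, is also known [R, HL, BZ].

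## 2. Standard facts

For a coherent sheaf $G$ on $X$, define $\deg G\in\mathbb Z$ by $c_1(G)=(\deg G)H$. The slope of a nonzero torsion-free sheaf is $\deg G/\operatorname{rk}G$. The degree of a map $f\colon\mathbb P^1\to X$ is $\deg f^*H$. A nonconstant $f$ is *free* if $f^*T_X$ is globally generated.

Part (a) uses only the following two facts.

**(F1) Bogomolov's inequality** [HuL, Theorem 7.3.1]. If $G$ is torsion-free and slope semistable, then
$$\big(c_1(G)^2-2c_2(G)\big)\cdot H^{n-2}\le\frac{(\deg G)^2}{\operatorname{rk}G}\,H^n .$$

**(F2) Minimal rational curves** [K, V.1.6, IV.1.9, IV.2.9, II.3.7]. Free maps to $X$ exist. Let $e$ be their least degree, put $d=ie$, and fix an irreducible component $M$ of the scheme of free maps of degree $e$. A general $f\in M$ avoids any given closed subset of codimension at least two, and satisfies
$$f^*T_X\cong\mathcal O(2)\oplus\mathcal O(1)^{d-2}\oplus\mathcal O^{\,n+1-d}.\tag{1}$$

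From now on, $f$ denotes a general member of $M$. A torsion-free sheaf is locally free outside codimension two. We may therefore assume that the finitely many torsion-free sheaves $G$ under discussion are locally free along $f(\mathbb P^1)$. Short exact sequences of them pull back to exact sequences of vector bundles, and $\deg f^*G=e\deg G$.

Part (b) uses two more facts.

**(F3)** $H^0(X,\Omega_X^p)=0$ for $p>0$, by Kodaira vanishing and Hodge symmetry.

**(F4) Deformations of rational curves** [K, II.1–II.3].

- The scheme of free maps of degree $e$ is smooth of dimension $n+d$, with tangent space $H^0(g^*T_X)$ at $g$. Evaluation at a fixed point of $\mathbb P^1$ is a smooth morphism from this scheme to $X$.
- There is a dense open set $X^\circ\subset X$ such that every rational curve of degree at most $e$ meeting $X^\circ$ is free.
- A limit of rational curves is a cycle whose components are rational.

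## 3. Proof of Theorem A(a)

Let
$$0\to\mathcal O_X\to E\to T_X\to0\tag{2}$$
be the extension with class $c_1(H)\in H^1(X,\Omega^1_X)$. Then $E$ has rank $n+1$ and the same Chern classes as $T_X$.

**Lemma 1.** *Every line bundle summand of $f^*E$ has degree $0$ or $1$.*

*Proof.* By (1) and (2), $H^1(f^*E(-1))=0$. So no summand has negative degree.

Now pull back (2) and twist by $\Omega^1_{\mathbb P^1}=\mathcal O(-2)$. This gives an exact sequence
$$0\to H^0(f^*E(-2))\to H^0(f^*T_X\otimes\Omega^1_{\mathbb P^1})\xrightarrow{\ \delta\ }H^1(\Omega^1_{\mathbb P^1}).$$
By (1), the middle space is one-dimensional, so it is spanned by the differential $df$. The map $\delta$ is contraction with the extension class. Hence $\delta(df)=c_1(f^*H)\ne0$. Thus $H^0(f^*E(-2))=0$, and no summand has degree at least $2$. ∎

Let $0=E_0\subset E_1\subset\dots\subset E_s=E$ be the Harder–Narasimhan filtration, where $s=1$ is allowed. Let $G_j=E_j/E_{j-1}$ have rank $r_j$, degree $a_j$ and slope $\mu_j=a_j/r_j$. Then $\sum a_j=i$.

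The class $c_1^2-2c_2=2\operatorname{ch}_2$ is additive in exact sequences. Summing (F1) over the $G_j$ therefore gives
$$2c_2(X)\cdot H^{n-2}\ \ge\ (i^2-S)\,H^n,\qquad\text{where } S=\sum_j r_j\mu_j^2.\tag{3}$$

Since $f^*G_1$ is a subbundle of $f^*E$ and $f^*G_s$ is a quotient, Lemma 1 gives $e\mu_1\le1$ and $e\mu_s\ge0$. So $0\le\mu_j\le1/e$ for all $j$, and
$$S\le\frac1e\sum_j r_j\mu_j=\frac ie .$$
Substituting this in (3) proves (a). ∎

## 4. Proof of Theorem A(b)

We use the following lemma, which is proved in §5.

**Lemma 2.** *Let $F$ be a torsion-free sheaf with a nonzero map $\alpha\colon F\to T_X$. If $f^*F$ is ample for general $f\in M$, then $d=n+1$.*

Let $i=2$ and $n\ge4$. By (3), it suffices to prove
$$S\le\frac13+\frac1{n-2}.\tag{4}$$
On the interval $0<t<n+1$, the function $\psi(t)=\frac1t+\frac1{n+1-t}$ decreases until $t=\frac{n+1}2$, where it takes its minimum value $\frac4{n+1}$. The right side of (4) is $\psi(3)$. If $s=1$, then $S=\frac4{n+1}$ and (4) holds. So assume $s\ge2$.

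We first show that $a_s>0$. We know that $a_s\ge0$. If $a_s=0$, then $\det G_s\cong\mathcal O_X$, so the quotient $E\to G_s$ gives a nonzero section of $\bigwedge^qE^*$, where $q=r_s$. By (2) there is an exact sequence
$$0\to\Omega_X^q\to\textstyle\bigwedge^qE^*\to\Omega_X^{q-1}\to0 .$$
By (F3), we must have $q=1$, and the section must split (2). This is impossible, since $c_1(H)\neq0$.

Thus $\mu_s>0$, so every nonzero torsion-free quotient of $E$ has positive degree. Also, the $a_j$ are positive integers with sum $2$, so $s=2$ and $a_1=a_2=1$.

Put $F=E_1$ and $r=r_1$. Then $S=\psi(r)$, and $r<\frac{n+1}2$ because $\mu_1>\mu_2$. Hence (4) follows once we show that $r\ge3$.

Suppose $r\le2$. The bundle $f^*F$ has degree $e$, and by Lemma 1 its summands have degree at most $1$. So $e\le r$, which leaves two cases.

**Case $e=r=2$.** Here $f^*F\cong\mathcal O(1)^2$ is ample. The map $F\to T_X$ is nonzero, since its kernel lies in $\mathcal O_X$. Lemma 2 gives $n+1=d=4$, contradicting $n\ge4$.

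**Case $e=1$.** Here $f^*F$ is $\mathcal O(1)$ or $\mathcal O(1)\oplus\mathcal O$, and $f^*T_X\cong\mathcal O(2)\oplus\mathcal O^{n-1}$. Let $F'$ be the image of $F$ in $T_X$, and let $\overline F$ be its saturation.

The kernel of $F\to F'$ lies in $\mathcal O_X$, so $\deg F'\ge1$. The sheaf $T_X/\overline F$ is a nonzero torsion-free quotient of $E$, so $\deg\overline F\le1$. Hence $F'\subset\overline F$ both have degree $1$, and they agree outside codimension two.

It follows that $f^*\overline F$ is a subbundle of $f^*T_X$ of degree $1$, and is also a quotient of $f^*F$. Being globally generated of degree $1$, it has a summand $\mathcal O(1)$. But every map $\mathcal O(1)\to\mathcal O(2)\oplus\mathcal O^{n-1}$ vanishes somewhere, a contradiction.

So $r\ge3$, which proves (b). ∎

## 5. Proof of Lemma 2

We send a point $x$ to the locus swept out by the curves of $M$ through $x$, and show that this map is constant.

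Let $\Gamma\subset X\times X$ be the closure of the image of
$$\mathrm{ev}\colon M\to X\times X,\qquad g\mapsto(g(0),g(\infty)),$$
and write $\Gamma_z=\{y:(z,y)\in\Gamma\}$. The variety $\Gamma$ is irreducible, and by (F4) it surjects onto both factors. The kernel of the differential of $\mathrm{ev}$ at $f$ is $H^0(f^*T_X(-2))$, which has dimension one by (1). So $\dim\Gamma=n+d-1$.

Over a dense open set $U$ of the first factor, $\Gamma$ is flat, with reduced fibres of pure dimension $d-1$. After shrinking $U$, every component of every such fibre meets $X^\circ$, because $\Gamma\setminus(X\times X^\circ)$ has smaller dimension than $\Gamma$. We obtain a morphism
$$\varphi\colon U\to\operatorname{Hilb}(X),\qquad x\mapsto[\Gamma_x].$$
Shrinking $U$ again, we may assume that its image is an affine variety $B$. For $b\in B$, let $Z_b\subset X$ be the corresponding reduced subscheme.

**Step 1: $\dim B<n$.** Since $f^*F$ is ample, every vector in its fibre at $0$ is the value of a section vanishing at $\infty$. Applying $\alpha$ to such a section gives a tangent vector to $M$ at $f$.

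Consequently, if $v$ is a nonzero local section of $\alpha(F)$, the vector field $(v,0)$ is tangent to $\Gamma$ at its general points. Its local flow therefore preserves $\Gamma$. This means that $\Gamma_x$ is constant as $x$ moves along an integral curve of $v$. So $\varphi$ has positive-dimensional fibres.

**Step 2: $\dim(\Gamma_z\cap X^\circ)\le d-1$ for every $z\in X$.** Let $y\in\Gamma_z\cap X^\circ$ with $y\ne z$. By specialization, $z$ and $y$ lie on an effective cycle of degree $e$ with rational components. A component through $y$ is free, so by minimality of $e$ it is the whole cycle. Hence $(z,y)=(g(0),g(\infty))$ for some free map $g$ of degree $e$.

By (F4), the free maps of degree $e$ with $g(0)=z$ form a scheme of dimension at most $d$. The map $g\mapsto g(\infty)$ is constant on the one-dimensional orbits of the reparametrizations $t\mapsto\lambda t$. So its image has dimension at most $d-1$.

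**Step 3: $B$ is a point.** Let $W\subset X\times B$ be the closure of the graph of $\varphi$. The inclusion $Z_b\subset\Gamma_z$ holds for $(z,b)$ in the graph. Since $\Gamma$ is closed and the family $(Z_b)$ is flat, it holds for all $(z,b)\in W$.

Every component of $Z_b$ has dimension $d-1$ and meets $X^\circ$. By Step 2, $Z_b$ is therefore a union of irreducible components of the closure of $\Gamma_z\cap X^\circ$. For each $z$, this leaves only finitely many possibilities for $b$.

Thus $W\to X$ is birational and quasi-finite. By Zariski's Main Theorem it is an open immersion, and we regard $W$ as an open subset of $X$. The morphism $W\to B$ is proper, so by Step 1 it contracts a complete curve $C\subset W$.

Suppose $\dim B>0$. Pull back a nonconstant regular function from $B$ to $W$, and choose a nonempty level set disjoint from $C$. Its closure in $X$ is a nonzero effective divisor that is still disjoint from $C$, because $C\subset W$. This is impossible, since every nonzero effective divisor on $X$ is ample.

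So $B$ is a single point $b$, and $\Gamma=X\times Z_b$. As $\Gamma$ surjects onto the second factor, $Z_b=X$. Hence $d-1=n$. ∎

## References

[A] M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. 85 (1957).

[ADK] C. Araujo, S. Druel, S. Kovács, *Cohomological characterizations of projective spaces and hyperquadrics*, Invent. Math. 174 (2008).

[BZ] F. A. Bogomolov, V. S. Zhgoon, *Kodaira–Spencer classes and stability of tangent bundle extensions*, arXiv:2612.09301.

[HL] H. Liu, *Kawamata–Miyaoka type inequality for varieties with nef anticanonical divisor*, arXiv:2608.26597.

[HuL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[Hw] J.-M. Hwang, *Stability of tangent bundles of low dimensional Fano manifolds with Picard number 1*, Math. Ann. 312 (1998).

[K] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

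[L] J. Liu, *Second Chern class of Fano manifolds and anti-canonical geometry*, Math. Ann. 375 (2019); arXiv:1710.04116.

[La] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. 159 (2004).

[LL] H. Liu, J. Liu, *Kawamata–Miyaoka type inequality for $\mathbb Q$-Fano varieties with canonical singularities*, arXiv:2308.10440.

[M] Y. Miyaoka, *The Chern classes and Kodaira dimension of a minimal variety*, Adv. Stud. Pure Math. 10 (1987).

[P] T. Peternell, *Varieties with generically nef tangent bundles*, J. Eur. Math. Soc. 14 (2012).

[PW] T. Peternell, J. Wiśniewski, *On stability of tangent bundles of Fano manifolds with $b_2=1$*, J. Algebraic Geom. 4 (1995).

[R] Z. Ran, *On semipositivity of sheaves of differential operators and the degree of a unipolar $\mathbb Q$-Fano variety*, arXiv:math/9811022.

[T] G. Tian, *On stability of the tangent bundles of Fano varieties*, Internat. J. Math. 3 (1992).
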